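# A short proof of the Durand–Romashchenko simulation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Romashchenko proved that every effective minimal (respectively, quasiperiodic) $\mathbb Z^d$-subshift is simulated by a minimal (respectively, quasiperiodic) $\mathbb Z^{d+1}$-shift of finite type. We give a short, self-contained proof of a stronger statement: *every* effective subshift is simulated by a shift of finite type in which each fibre is minimal under the vertical shift. The idea is to write the simulated configuration along the diagonals and to use macro-tiles with pairwise coprime sides. The Chinese remainder theorem then replaces most of the original argument.

## 1. Introduction

A subshift is *effective* if it is defined by a computably enumerable set of forbidden patterns. It is a *shift of finite type* (SFT) if a finite set suffices. A nonempty subshift is *minimal* if all its orbits are dense in it. A subshift is *quasiperiodic* if all its configurations are uniformly recurrent, or equivalently, if it is a union of minimal subshifts.

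A $\mathbb Z^{d+1}$-subshift $B$ *simulates* $A\subseteq\Sigma^{\mathbb Z^d}$ if some letter-to-letter map makes every configuration of $B$ constant in the last ("vertical") direction, and the resulting $d$-dimensional configurations are exactly those of $A$. We write $\pi:B\to A$ for the induced surjection.

**Theorem 1** (Durand and Romashchenko [DR, Theorems 6 and 7]). *Let $d\ge1$.*

*(a) Every effective quasiperiodic (respectively, minimal) $\mathbb Z^d$-subshift is simulated by a quasiperiodic (respectively, minimal) $\mathbb Z^{d+1}$-SFT.*

*(b) Every subshift simulated by such an SFT is effective and quasiperiodic (respectively, minimal).*

### Previous work

Without the dynamical requirements, simulation is due to Hochman [H] with two extra dimensions. Aubrun and Sablik [AS] and Durand, Romashchenko and Shen [DRS] reduced this to one. Gangloff and Sablik [GS] simulate minimal effective Cantor systems by minimal $\mathbb Z^3$-SFTs. Callard, Guillon, Paviet Salomon and Vanier [CGPV] recently turned the method of [DRS] into a general criterion for soficity.

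The only earlier proof of Theorem 1 that I know is the one in [DR], surveyed in [T]. It is written for $d=1$, with the remark that it extends to all $d$.

### What is new

**Theorem 2.** *Every effective $\mathbb Z^d$-subshift $A$ is simulated by a $\mathbb Z^{d+1}$-SFT $B$ such that, for every $x\in A$, the fibre $\pi^{-1}(x)$ is minimal under the vertical shift.*

Theorem 2 makes no recurrence assumption on $A$, and it implies Theorem 1 in a few lines.

In [DR], the simulated configuration $x$ is written along the columns of a hierarchy of square grids. Its alignment with those grids cannot be changed by moving vertically, and much of the proof deals with this alignment. In our construction, the line carrying a letter of $x$ passes through every position of every grid. This has the following effects.

| In [DR] (arXiv numbering) | Here |
|---|---|
| Letter delegation, with zones of responsibility, assigned chunks, and data from fathers and uncles (§6.1) | One rule: each macro-tile reads the window of $x$ at its corner |
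| Properties (p1)–(p4), aligned slots for $2\times2$ blocks, and grids of siblings (§3, §6.3) | Slots for single tiles, with no alignment |
| Recurrence along arithmetic progressions (Lemma 2) | Not needed |
| Minimality and computability of products with periodic sequences (Lemma 3) | Not needed |
| A canonical configuration and a modified construction for the minimal case (§6.3) | One construction for both cases |

We keep two known devices and prove what we need about both. They are self-simulation, from [DRS] and ultimately from Gács [G], and the "diversification slots" of [DR]. Rectangular macro-tiles appear in [Z] and [CGPV]. Counters with coprime periods are used to obtain minimality in [GS]. Lemma 3 below is a form of Kellendonk's "forcing the border" [K]. No earlier theorem about tilings or simulation is used.

## 2. Theorem 2 implies Theorem 1

(a) Take $B$ from Theorem 2, and let $A_0\subseteq A$ be a minimal subshift. If $C\subseteq\pi^{-1}(A_0)$ is a nonempty subshift, then $\pi(C)=A_0$. Since the fibres are minimal, $C$ contains every fibre that it meets. Hence $C=\pi^{-1}(A_0)$, so $\pi^{-1}(A_0)$ is minimal. Thus $B$ is minimal if $A$ is, and $B$ is a union of minimal subshifts if $A$ is.

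(b) The map $\pi$ sends minimal subshifts onto minimal subshifts, which gives the dynamical assertions. By compactness, a pattern is absent from $A$ if and only if, for some $n$, it is not produced by any pattern on $[-n,n]^{d+1}$ obeying the local rules of $B$. This condition is computably enumerable. ∎

Sections 3–5 prove Theorem 2. Fix $A\subseteq\Sigma^{\mathbb Z^d}$ and an algorithm enumerating its forbidden patterns.

## 3. The tiles

### 3.1. Coprime lattices

Put $D=d+1$ and $\mathbf 1=(1,\dots,1)\in\mathbb Z^D$, and define
$$\rho(v)=(v_1-v_D,\dots,v_d-v_D).$$
The automorphism $v\mapsto(\rho(v),v_D)$ of $\mathbb Z^D$ sends $\mathbf 1$ to the vertical unit vector, and it takes SFTs to SFTs. We may therefore treat $\mathbf 1$ as the vertical direction. A configuration $x\in\Sigma^{\mathbb Z^d}$ then puts the letter $x(\rho(v))$ at the site $v$.

Let $p_1<\dots<p_D$ be primes, and set
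$$E_k=\operatorname{diag}(p_1^{k!},\dots,p_D^{k!}),\qquad \Lambda_k=E_k\mathbb Z^D .$$
The Chinese remainder theorem says:

> **(CRT)** Every line $v+\mathbb Z\mathbf 1$ meets every coset of $\Lambda_k$, once in every $\det E_k$ consecutive steps.

A *tile of level $k$* consists of $2D+1$ binary strings of length $\ell_k=(k+2)!$. One is its *label*. The others are its *colours*, one for each face of a $D$-cube.

We will define a set $T_k(a)$ of such tiles for each $a\in\Sigma$. A *$k$-tiling over $x$* assigns a tile $y(v)\in T_k(x(\rho(v)))$ to each site $v$ of some coset of $\Lambda_k$, so that $y(v)$ and $y(v+E_ke_i)$ always have the same colour on their common face.

A box of level-$k$ tiles will act as one tile of level $k+1$. We use the following notation, suppressing $k$:

- $m=2^{k!}$ and $Q=\det E_k$, so $Q=m^{O(1)}$.
- $N_i=p_i^{(k+1)!-k!}$, so $N_i\ge m^k$.
- $G=\prod_i\{0,\dots,N_i-1\}$ is the set of *positions*, with addition modulo the $N_i$.
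- $W=\{0,\dots,k\}^d$. A *word* $w\in\Sigma^W$ is *legal* if it contains no forbidden pattern enumerated in the first $k$ steps.

### 3.2. Plain tiles

Our Turing machines are deterministic and have one tape, with cells $1,2,\dots$ and a read-only input track. The head starts on cell 1 and never moves left of it. A halted machine repeats its configuration. In a space-time diagram, a *symbol* records the content of a cell, together with the state if the head is there. Each symbol is a function of the three nearest symbols in the preceding row.

For a machine $M$, a letter $a$ and a tile $t$ of level $k$, let $\langle M,a,t\rangle$ be the following input of length $\ell_k$ over $\{0,1\}^{2D+2}$. Its first row is a self-delimiting code of $(M,a)$, padded with zeros. Its other rows are the strings of $t$.

For now, $M$ is an arbitrary machine. We choose it in §3.4. For fixed $M$ and large $k$, the labels and colours below take $O((k+1)!)$ bits. They and the code of $(M,a)$ therefore fit in $\ell_k$ bits. For large $k$ we also have
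$$\ell_{k+1}\le m\qquad\text{and}\qquad (m+1)Q+k<N_i/2\quad\text{for all }i.\tag{1}$$

The *computation zone* is the square $H=\{1,\dots,m\}^2\times\{1\}^{D-2}\subset G$. Its first coordinate represents space and its second time. For $1\le r\le\ell_{k+1}$, *port $r$* is the position $(r,r,1,\dots,1)$. A *wire* is an axis-parallel line of $G$ through a port. No wire contains two ports.

A *plain tile for the letter $a$* has a label $(u,w)$, where $u$ is a position and $w$ is a legal word. The colour of each face has four components.

- An *address*. This is $(u,u+e_i)$ on the upper face in direction $i$, and $(u-e_i,u)$ on the lower one.
- The word $w$. It is replaced by a blank if the address wraps around from $N_i-1$ to $0$.
- A pair of symbols, one for each position in the address, if both positions lie in $H$. Otherwise this component is blank.
- A bit.

These data must obey three rules.

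**(R1) Computation.** If $u\in H$, all faces carrying symbols assign the same symbol to $u$. Below the top row, the symbols of $u$ and its neighbours obey the transition rule of $M$, with blank cells to the left and right of $H$. The bottom row is, cell by cell, an initial configuration with input $\langle M,w(0),t\rangle$, where the bits of the level-$(k+1)$ tile $t$ are arbitrary. Any state in the top row is accepting.

**(R2) Wires.** At port $r$, the bit on each face is the $r$-th bit of the colour of $t$ on the corresponding face. The port's symbol contains these bits, because the input track is read-only. At any other position $u$, the two bits in direction $i$ are equal if $u$ lies on a wire in that direction, and are both $0$ otherwise.

**(R3) Reading.** If $m<u_i<N_i/2$ for all $i$, and $f=\rho(E_ku)$ belongs to $W$, then $a=w(f)$.

Call a position *active* if at most one of its coordinates exceeds $m$. Call a tile active if its position is. The computation zone and the wires consist of active positions, and (R3) concerns only inactive ones. Hence:

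- an inactive plain tile is determined by its label;
- the set of active plain tiles does not depend on $a$.

### 3.3. Slots

There are so few active tiles that every box can display all of them.

An active plain tile can be *described* by a direction $i$, a coordinate $u_i<N_D$, the other $d$ coordinates (each at most $m$), a word, and boundedly many symbols and bits. For fixed $M$, the number of descriptions is
$$O\big(N_D(m+1)^d|\Sigma|^{(k+1)^d}\big)=o(N_Dm^{d+1}).$$

Let $S$ be the set of positions $s$ such that each $s_i$ is a multiple of $3$ in $[N_i/2,\,N_i-2]$. For large $k$,
$$|S|\ge 7^{-D}N_1\cdots N_D\ge7^{-D}m^kN_D,$$
which exceeds the number of descriptions. Order both the descriptions and $S$ lexicographically. If the $j$-th description does describe an active plain tile, call the $j$-th element $s$ of $S$ a *slot*, and call that tile $t_s$. Every active plain tile is $t_s$ for some slot $s$.

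The cubes $s+\{-1,0,1\}^D$ around the slots are pairwise disjoint and do not wrap around. By (1), they contain no active position. The *ring* of $s$ is its cube with $s$ removed.

**Definition of $T_k(a)$.** Start with the plain tiles for $a$, and delete those whose position is a slot. In each tile with position $s\pm e_i$, where $s$ is a slot, *recolour* the face towards $s$ so that it matches the opposite face of $t_s$.

If $k$ is too small for the size requirements of §3.2 and §3.3, put $T_k(a)=\varnothing$.

### 3.4. Choosing the machine

The sets just defined depend on $M$, so write them as $T_k^M(a)$ for the moment. Given $\langle M,a,t\rangle$, one can decide whether $t\in T_k^M(a)$ in time polynomial in the input length.

Indeed, the length determines $k$, and all the integers involved have $O(\ell_k)$ bits. Checking the size requirements and the plain-tile rules takes arithmetic on these integers, lookups in the code of $M$, and a comparison of $w$ with the output of $k$ steps of the enumeration. To test whether $s\in S$ is a slot and to find $t_s$, convert its index into a description by mixed-radix arithmetic, and check the plain-tile rules.

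**From now on, let $M$ be a polynomial-time machine for this decision problem, and put $T_k=T_k^M$.** There is no circularity, since the problem was defined for all machines at once.

On inputs of length $\ell_{k+1}$, the machine halts within $((k+3)!)^{O(1)}$ steps. This is less than $m=2^{k!}$ for large $k$. Fix $k_0$ such that this bound and all the size requirements hold for $k\ge k_0$. All levels below are at least $k_0$.

## 4. The structure of tilings

Fix any $x\in\Sigma^{\mathbb Z^d}$. A *plain tiling* is defined like a $k$-tiling over $x$, but with plain tiles. To *fill* it, put $t_s$ at every site whose position is a slot $s$, and recolour the adjacent faces. The result is a $k$-tiling over $x$.

**Lemma 1.** *Every $k$-tiling over $x$ is obtained by filling a unique plain tiling over $x$.*

*Proof.* Consider a tile of the $k$-tiling whose position $u$ lies in the ring of a slot $s$. Suppose that $u'=u\pm e_i$ lies in the same ring. The face towards $u'$ is not recoloured, and its address consists of two inactive positions. The address of a recoloured face always contains an active position. So the matching face of the neighbouring tile is not recoloured either, and that tile has position $u'$ and the same word.

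The ring is connected, since $D\ge2$. Our tile therefore belongs to a complete copy of the ring, with a common word $w$.

The tile at the centre has all the colours of $t_s$. No tile has more than one recoloured face, so its other faces show that it has the position of $t_s$. It is thus active, hence plain, and not part of any ring. A plain tile is determined by its colours, so it equals $t_s$.

Replace each such centre by the plain tile with label $(s,w)$, which is allowed for every letter, and restore the faces around it. Every recoloured face touches one of these centres, so we obtain a plain tiling. Its sites with slot positions are exactly the centres, so filling it returns the given tiling. Any filling is undone by this procedure, which proves uniqueness. ∎

The *box with corner $v$* is the set $v+E_kG$, where the site $v+E_ku$ is assigned position $u$. In a plain tiling, the addresses force the sites of position $0$ to form a coset of $\Lambda_{k+1}$. The tiling splits into the boxes with these corners.

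Define the *window* $w_v\in\Sigma^W$ by $w_v(f)=x(\rho(v)+f)$. Note that
$$w_{v+n\mathbf 1}=w_v\qquad(n\in\mathbb Z).\tag{2}$$

**Lemma 2.** *In a plain tiling of the box with corner $v$, every tile has the word $w_v$, which must therefore be legal. If $w_v$ is legal, the plain tilings of this box correspond bijectively to the tiles $t\in T_{k+1}(x(\rho(v)))$. Two adjacent boxes match if and only if the corresponding tiles match.*

*Proof.* All tiles of the box have the same word $w$. Let $f\in W$. By (CRT), there are $n\in(mQ,(m+1)Q]$ and $u\in\mathbb Z^D$ such that
$$(f,0)+n\mathbf 1=E_ku.$$
Then $\rho(E_ku)=f$, and $m<u_i<N_i/2$ for all $i$ by (1). Rule (R3) at position $u$ gives $w(f)=x(\rho(v)+f)$. Thus $w=w_v$. Conversely, this word satisfies (R3) at every position.

By (R1), the computation zone holds an accepting run of $M$ on an input $\langle M,x(\rho(v)),t\rangle$. By §3.4, such a run exists exactly when $t\in T_{k+1}(x(\rho(v)))$. The tile $t$ determines the run, and by (R2) it determines all the bits. This is the required bijection.

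On the outer faces of the box, the ends of the wires spell out the colours of $t$. Everything else on those faces matches the adjacent box automatically. ∎

By Lemmas 1 and 2, every $k$-tiling over $x$ has a *parent*. This is the $(k+1)$-tiling over $x$ that puts at each corner the tile corresponding to its box.

**Lemma 3.** *Suppose that the parents of two $k$-tilings over $x$ have the same tile at a site $v$. Then the two tilings agree on the box with corner $v$ enlarged by one layer, that is, at all sites $v+E_ku$ with $-1\le u_i\le N_i$ for every $i$.*

*Proof.* The two underlying plain tilings have the same boxes. By Lemma 2, they have the same labels everywhere, and they agree on the box with corner $v$.

A site of the extra layer has a position whose $i$-th coordinate is $0$ or $N_i-1$, for some $i$. This position is outside $H$, so its plain tile is determined by its label unless it lies on a wire. Such a wire must have direction $i$. It continues a wire of the box with corner $v$, which fixes its bit.

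So the plain tilings agree on the extra layer too. Filling changes both in the same way. ∎

**Lemma 4.** *Let $y$ and $y'$ be $k$-tilings over $x$, and let $v$ be a site of $y$. Then $y'(v+n\mathbf 1)=y(v)$ for some $n\in\mathbb Z$.*

*Proof.* If $y(v)$ is active, it equals $t_s$ for some slot $s$. By Lemma 1, $y'$ carries $t_s$ on a whole coset of $\Lambda_{k+1}$. By (CRT), the line $v+\mathbb Z\mathbf 1$ meets this coset.

If $y(v)$ is inactive, it was not inserted by filling. Its label is then $(u,w_c)$, where $c=v-E_ku$ is the corner of its box, and this label determines it. By (CRT), some $c+n\mathbf 1$ is a corner of a box of $y'$. By (2), $y'(v+n\mathbf 1)$ has the same label as $y(v)$, so it is the same tile. ∎

## 5. Proof of Theorem 2

Let $B$ be the set of pairs $(x\circ\rho,\,y)$, where $x\in\Sigma^{\mathbb Z^d}$ and $y$ is a $k_0$-tiling over $x$, extended by blanks outside its coset. Put $\pi(x\circ\rho,y)=x$.

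**$B$ is an SFT.** Constancy of the first layer along $\mathbf 1$ is a local condition. So are membership in $T_{k_0}(a)$ and the matching of colours. The nonblank sites form a coset of $\Lambda_{k_0}$ exactly when they are invariant under the vectors $E_{k_0}e_i$ and every translate of $\prod_i[0,p_i^{k_0!})$ contains exactly one of them. These conditions are local too.

For a $k_0$-tiling $y$, let $y_{k_0}=y$, and let $y_{k+1}$ be the parent of $y_k$.

**$\pi(B)\subseteq A$.** Let $y$ be a $k_0$-tiling over $x$. By (CRT) and (2), every level-$k$ window of $x$ is the window at a corner of a box of $y_k$. By Lemma 2, it is legal. This holds for all $k\ge k_0$, so $x$ contains no forbidden pattern.

**$\pi(B)\supseteq A$.** Let $x\in A$, so that all its windows are legal. Each $T_k(a)$ is nonempty: it contains a tile with position $(N_1-1,\dots,N_D-1)$ and any legal word. Place one tile of $T_k(x(\rho(v)))$ at any site $v$.

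Lemma 2, followed by filling, turns a matching family of tiles into a matching family of boxes one level down. (Filling does not change the outer faces of a box.) Descending to level $k_0$, we obtain a valid partial tiling over $x$ on the rectangle
$$R_k(v)=v+\prod_i[0,p_i^{k!}).$$
Centre these rectangles at the origin and let $k\to\infty$. By compactness, there is a $k_0$-tiling over $x$.

**The fibres are minimal.** Let $y$ and $y'$ be $k_0$-tilings over the same $x$, and let $k\ge k_0$. Let $v$ be the site of $y_{k+1}$ with $0\in R_{k+1}(v)$. By Lemma 4, after translating $y'$ and all its ancestors by a multiple of $\mathbf 1$, we have
$$y'_{k+1}(v)=y_{k+1}(v).$$
The translated tilings are still over $x$.

By Lemma 3, $y_k$ and $y'_k$ agree at each site $z$ of the enlarged box with corner $v$. Applying Lemma 3 at the lower levels, $y$ and $y'$ agree on $R_k(z)$ for each such $z$. These rectangles cover $R_{k+1}(v)$ with a margin of at least $2^{k!}$ on every side. In particular, they cover $[-2^{k!},2^{k!}]^D$.

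Since $k$ is arbitrary, $y$ is a limit of translates of $y'$ by multiples of $\mathbf 1$. So every vertical orbit in $\pi^{-1}(x)$ is dense in it. This proves Theorem 2, and hence Theorem 1. ∎

## 6. A further consequence

This section is not needed for Theorem 1. It shows that Theorem 2 also gives the results of [DR, Theorems 3 and 4] on Turing degrees.

**Corollary.** *Let $K\subseteq\{0,1\}^{\mathbb N}$ be nonempty and effectively closed, and let $D\ge2$. There is a quasiperiodic $\mathbb Z^D$-SFT whose configurations have exactly the Turing degrees that compute a member of $K$. In particular, if $K$ has no computable member, this SFT has no computable configuration.*

*Proof.* We use standard facts about Sturmian sequences [L, Chapter 2]. A binary sequence is *balanced* if the numbers of ones in any two factors of equal length differ by at most $1$. It then has a *slope* $\alpha$, such that the number of ones in each factor of length $n$ is within $1$ of $n\alpha$. If $\alpha$ is irrational, the sequence is uniformly recurrent. For $0<\alpha<1$, the sequence $\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$ is balanced with slope $\alpha$.

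For $X\in K$, let $\alpha(X)$ be the continued fraction $[0;1+X_0,1+X_1,\dots]$. Let $A$ consist of the bi-infinite balanced sequences with slope in the compact set $\alpha(K)$, extended constantly in $D-2$ further directions. It is defined by forbidding unbalanced words and words that violate the slope bound for every $X\in K$. By compactness, these can be enumerated. So $A$ is effective and quasiperiodic. Each point of $A$ computes a member of $K$, and each member of $K$ computes a point of $A$.

Let $B$ be the SFT constructed above. It is quasiperiodic by §2, and each of its points computes a member of $K$.

Conversely, let $Y$ compute a member of $K$, and hence some $x\in A$. Put $F=\pi^{-1}(x)$. By minimality, a cylinder meets $F$ if and only if finitely many of its vertical translates cover $F$. Both this condition and disjointness from $F$ are semidecidable relative to $x$. So $F$ is the set of paths of an $x$-computable tree without dead ends.

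A vertical period of a point of $F$ would preserve all its ancestors. It would lie in every $\Lambda_k$, and so be zero. The minimal system $F$ is therefore infinite and has no isolated points.

Follow the tree, taking the first or second branch at the $j$-th branching according to the $j$-th bit of $Y$. The resulting point is computable from $Y$. It computes $x$, hence the tree, hence $Y$. ∎
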